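\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Gm}{\mathbb G_{\mr m}}
\newcommand{\Gml}{\mathbb G_{\mr{m,log}}}
\newcommand{\gp}{\mr{gp}}
\newcommand{\fl}{\mr{fl}}
\newcommand{\kfl}{\mr{kfl}}
\newcommand{\et}{\mr{\acute{e}t}}
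\newcommand{\ket}{\mr{k\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tot}{Tot}

\title[Purity for Kummer log flat cohomology]{Purity and invariance under log blow-ups for Kummer log flat cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{log schemes, Kummer log flat topology, purity, log blow-ups, Brauer group}

\begin{document}

\begin{abstract}
We prove purity for Kummer log flat cohomology. On a log complete intersection, the cohomology of a commutative log finite flat group with supports in a closed subset of codimension $d>0$ vanishes in degrees less than $d$. On a log regular scheme it also vanishes in degree $d$. There is no condition on the order of the group or on the residue characteristics. For log regular schemes we further show that torsors under arbitrary finite flat group schemes extend across codimension two, that the log Brauer group is the tame Brauer group of the interior, and that all these invariants are unchanged by log blow-ups. As an application, we compute the $p$-primary Brauer group of a punctured toric singularity of residue characteristic $p$.
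\end{abstract}

\maketitle

\section*{Introduction}
Our notation for the Kummer log flat site, the classical flat site, and the map $\varepsilon_{\fl}$ between them is that of Zhao's articles \cite{zha1,zha2}. Those articles describe Kummer log flat cohomology locally, in low degrees. Here we study, in all degrees, how it changes when a closed subset is removed or blown up. For coefficients of invertible order on a log regular scheme, this is known from two basic theorems of Fujiwara and Kato, purity and invariance under log blow-ups \cite[Thm. 7.4, Thm. 6.2]{ill}. The Kummer log flat topology is designed for the remaining coefficients.

Throughout, $X$ is an fs log scheme with locally noetherian underlying scheme. A \textbf{log finite flat group} over $X$ is a sheaf of groups on $(\mr{fs}/X)_{\kfl}$ which is locally represented by a classical finite flat group scheme with the induced log structure. The torsion of log abelian varieties gives non-classical examples. We call $X$ a \textbf{log complete intersection} at a point if its completed strict localization there is a strict closed subscheme, cut out by a regular sequence, of a log regular complete local scheme. This includes log regular schemes, log smooth schemes over a standard log point, and classical complete intersections with the trivial log structure. A closed subset $Z$ has codimension at least $d$ if $\dim\mc O_{X,z}\geq d$ for all $z\in Z$. Our main result is the following.

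\begin{thm}[See also Theorem \ref{3.1}]\label{0.1}
Let $G$ be a commutative log finite flat group over $X$, and let $Z\subset X$ be closed of codimension at least $d\geq1$.
\begin{enumerate}[(1)]
\item If $X$ is a log complete intersection at the points of $Z$, then $H^i_{Z,\kfl}(X,G)=0$ for $i<d$.
\item If $X$ is log regular at the points of $Z$, then $H^i_{Z,\kfl}(X,G)=0$ for $i\leq d$.
\end{enumerate}
\end{thm}

For the trivial log structure this is the purity theorem of \v{C}esnavi\v{c}ius and Scholze \cite[Thm. 1.1.1]{cs}, partly reproved in \cite{mm}. Classical flat purity fails on log regular schemes: the cone over a $p$-th Veronese embedding has $H^2_{\fm}(R,\mu_p)\neq0$ in every dimension at least two. When the monoids of $X$ are simplicial, as for normal crossings, there are enough regular Kummer covers to deduce (2) from \cite{cs}. In general there are not. For example, by the Grothendieck--Lefschetz theorem no root cover of the cone over $\mathbb P^1\times\mathbb P^2$ is a complete intersection.

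In degree one we can drop commutativity.

\begin{thm}[See also Theorem \ref{4.1}]\label{0.2}
Let $X$ be log regular, let $G$ be any log finite flat group over $X$, and let $Z\subset X$ be closed of codimension at least two. Then restriction is an equivalence from Kummer log flat $G$-torsors on $X$ to those on $X\setminus Z$.
\end{thm}

The classical case is due to Moret-Bailly \cite{mb}, see also \cite{mar}. Log purity was proved by Fujiwara--Kato and Mochizuki \cite{moc} for \'etale covers, and recently by Mehidi \cite{meh} for linearly reductive $G$. In those cases they also determine which torsors extend across the boundary divisors.

The \textbf{interior} of a log regular $X$ is the open subscheme $V$ on which the log structure is trivial. Let $L_z$ be the fraction field of the strict local ring at a generic point $z$ of $X\setminus V$. A class in $H^2_{\et}(V,\Gm)$ is \textbf{tame} if it vanishes over every $L_z$.

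\begin{thm}[See also Theorem \ref{5.1}]\label{0.3}
Let $X$ be log regular.
\begin{enumerate}[(1)]
\item If $Z$ has codimension at least $d\geq2$, then $H^i_{Z,\kfl}(X,\Gml)=0$ for $i\leq\max(d,3)$.
\item Restriction identifies $H^2_{\kfl}(X,\Gml)$ with the group of tame classes in $H^2_{\et}(V,\Gm)$.
\end{enumerate}
\end{thm}

Next we show that purity implies invariance under log blow-ups.

\begin{thm}[See also Theorem \ref{6.1}]\label{0.4}
Let $X'\to X$ be a log blow-up, where $X$ is log regular or log smooth over a standard log point. Then
\[H^i_{\kfl}(X,G)\xrightarrow{\cong}H^i_{\kfl}(X',G)\]
for every $i$ and every commutative log finite flat group $G$. If $X$ is log regular, the same holds for $\Gml$, and for the groupoid of torsors under any log finite flat group.
\end{thm}

Thus these invariants of a toroidal compactification do not change when its fan is subdivided. For related statements on log prismatic and syntomic cohomology, see \cite{blmp}.

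Our last result concerns classical cohomology. For a face $\tau$ of a rational cone, $\Cl(\tau)$ denotes the class group of the corresponding affine toric variety.

\begin{thm}[See also Theorem \ref{7.1}]\label{0.5}
Let $X$ be strictly henselian and log regular, of dimension $d\geq2$ and residue characteristic $p>0$. Let $U$ be its punctured spectrum, and $\sigma$ the cone dual to its characteristic monoid. Then $H^2_{\et}(U,\Gm)[p^\infty]$ is finite. It is zero if $\dim\sigma<d$, and otherwise it is the $p$-primary torsion subgroup of
\[\mr{Coker}\Big(\Cl(\sigma)\to\varprojlim_{\tau\subsetneq\sigma}\Cl(\tau)\Big).\]
\end{thm}

Brauer groups of toric varieties in characteristic zero were computed in \cite{dfm}.

We now indicate the proofs and the ideas we borrow. Section \ref{sec1} passes to the infinite tower of root covers, as in \cite{niz,tv}. Section \ref{sec2} adapts the d\'evissage of \cite{cs} to a class of non-noetherian rings, and rests on the perfectoid results of that article. Section \ref{sec3} shows that the root tower of a log complete intersection is covered by a ring in this class. The perfectoid covers of log regular rings used there go back to Gabber and Ramero \cite{gr}, see also \cite{ins}. For torsors we use Cox's quotient construction \cite{cox} instead. For Theorem \ref{0.4} we exhibit a log blow-up as a retract of one whose exceptional locus has arbitrarily large codimension. Section \ref{sec7} contains examples.

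\section{Reduction to classical flat cohomology}\label{sec1}
For $Z\subset X$ closed, $R\Gamma_{Z,?}(X,F)$ is the fiber of $R\Gamma_?(X,F)\to R\Gamma_?(X\setminus Z,F)$. On a scheme over $X$, supports are taken in the preimage of $Z$. We put $\ol M=M_X/\mc O_X^\times$, and write $\nu$ for the map from $(\mr{fs}/X)_{\kfl}$ to the small \'etale site of $X$.

Monoids are written additively, and $\chi^u$ is the monomial attached to $u$. A chart is a chart by an fs monoid $P$ with $P^{\gp}$ torsion free. A strictly henselian $X$ has a \emph{neat} chart, that is, one with $P\cong\ol M_x$ at the closed point $x$.

Given a chart, put $P^{1/n}=\frac1nP$ and $P_\Q=\bigcup_nP^{1/n}$. For an fs monoid $Q$ with $P\subset Q\subset P_\Q$, let
\[X_Q=X\times_{\Spec\Z[P]}\Spec\Z[Q],\qquad H_Q=\Spec\Z[Q^{\gp}/P^{\gp}].\]
For $Q=P^{1/n}$ we write $X_n$ and $H_n$. The \v{C}ech nerve of the Kummer log flat cover $X_n\to X$ has terms $X_n^{(a)}=X_n\times H_n^a$. If $X=\Spec R$, we put
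\[R_\infty=R\otimes_{\Z[P]}\Z[P_\Q],\qquad R_\infty^{(a)}=\varinjlim_n\mc O(X_n^{(a)})=R_\infty[(P^{\gp}\otimes\Q/\Z)^a].\]
The ring $R_\infty^{(a)}$ is \emph{ind-syntomic} over $R_\infty$, that is, a filtered colimit of syntomic algebras.

We use the following facts from \cite{kat1}. Log regularity at a point passes to its generizations, and it is preserved by log smooth morphisms. A log regular scheme is normal and Cohen--Macaulay, and it is regular where $\ol M$ is free. If $j\colon V\to X$ is its interior, then $M_X^{\gp}=j_*\Gm$. If $X=\Spec R$ is strictly henselian and log regular with neat chart $P$, then so is $X_Q$, with neat chart $Q$. Indeed $X_Q$ has the same dimension as $X$, and the monomials in $Q\setminus0$ cut out the same regular scheme as those in $P\setminus0$.

If $X$ is noetherian with a chart, every Kummer log flat cover of $X$ is refined by a classical flat cover of some $X_n$, by \cite[Cor. 2.16]{niz}. By classical descent, log finite flat groups and their torsors therefore become classical on some $X_n$. The next lemma is a form of the comparison with the infinite root stack \cite[Thm. 6.16]{tv}.

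\begin{lem}\label{1.1}
Let $X$ be noetherian with a chart, and let $F$ be an abelian sheaf on $(\mr{fs}/X)_{\kfl}$. Then
\[\varinjlim_n\Tot R\Gamma_{Z,\fl}(X_n^{(\bullet)},F)\xrightarrow{\cong}R\Gamma_{Z,\kfl}(X,F).\]
\end{lem}
\begin{proof}
Treating $X$ and $X\setminus Z$ separately, we may assume $Z=X$. By descent, the right side is $\Tot R\Gamma_{\kfl}(X_n^{(\bullet)},F)$ for every $n$. By the Leray spectral sequence it suffices to show that
\[\varinjlim_nH^s_{\fl}(X_n^{(a)},R^t\varepsilon_{\fl*}F)=0\qquad(t>0).\]
A class at level $n$ is represented by a cocycle $c\in(R^t\varepsilon_{\fl*}F)(K_s)$ on a classical flat hypercover $K_\bullet$ of $X_n^{(a)}$ with noetherian terms. The section $c$ vanishes on a Kummer log flat cover of $K_s$. Hence, for some $m$, it vanishes on a classical flat cover of $K_s\times_{X_n}X_{nm}$, and so on this scheme itself. The transition map $X_{nm}^{(a)}\to X_n^{(a)}$ factors through $X_n^{(a)}\times_{X_n}X_{nm}$. So the class vanishes at level $nm$.
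\end{proof}

\begin{cor}\label{1.2}
Let $G$ be a commutative log finite flat group over $X$.
\begin{enumerate}[(1)]
\item The formation of $R\nu_*G$ and of $R\nu_*\Gml$ commutes with strict localization.
\item If $X=\Spec R$ is strictly henselian with maximal ideal $\fm$ and closed point $x$, there is a spectral sequence
\[E_1^{a,j}=H^j_{\fm}(R_\infty^{(a)},G)\Rightarrow H^{a+j}_{x,\kfl}(X,G),\]
where the left side is classical flat cohomology. The abutment does not change when $R$ is completed.
\end{enumerate}
\end{cor}
\begin{proof}
Classical flat cohomology with coefficients in a finite flat group scheme, in $\Gm$, or in the \'etale sheaf $\ol M^{\gp}$ commutes with filtered limits of quasi-compact quasi-separated schemes along affine maps. With Lemma \ref{1.1}, this gives (1) and the spectral sequence. The last assertion follows by applying excision (Theorem \ref{2.2} (1) below) to the terms $E_1^{a,j}$.
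\end{proof}

The following standard lemma reduces our statements to the strictly henselian case.

\begin{lem}\label{1.3}
Let $K\in D^+(X_{\et})$, and let $Z\subset X$ be closed. Assume that $H^i_{\bar z}(X_{(\bar z)},K)=0$ for all $i<d$ and all geometric points $\bar z$ of $Z$. Then $\mc H^i_Z(K)=0$ for $i<d$, and $H^d_Z(X,K)=\Gamma(X,\mc H^d_Z(K))$. If $z$ is a generic point of the support of a nonzero section of $\mc H^d_Z(K)$, then $H^d_{\bar z}(X_{(\bar z)},K)\neq0$.
\end{lem}
\begin{proof}
Suppose that $\mc H^j_Z(K)=0$ for $j<i$. Then
\[H^i_{\bar z}(X_{(\bar z)},K)=H^0_{\bar z}(X_{(\bar z)},\mc H^i_Z(K)).\]
A nonzero local section of $\mc H^i_Z(K)$ gives a nonzero element of the right side at each generic point of its support. We conclude by induction on $i$.
\end{proof}

\section{Complete intersections in perfectoid rings}\label{sec2}
In this section there are no log structures, and rings need not be noetherian. Fix a prime $p$. A \emph{$p$-group} is a commutative finite locally free group scheme of $p$-power order. The letter $I$ denotes a finitely generated ideal of a ring $B$ which contains a power of $p$, and also its extension to any $B$-algebra. We write $H^j_I(B)$ for local cohomology, and $H^j_I(B,G)$ for flat cohomology with supports.

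We say that $B$ has \emph{depth at least $d$} if $H^j_I(B)=0$ for $j<d$. This is preserved by flat base change and by derived $p$-adic completion. We call $B$ \emph{$d$-pure} if $H^j_I(B',G)=0$ for all $j<d$, all ind-syntomic $B$-algebras $B'$, and all $p$-groups $G$ over $B'$. Finally, $B$ is a \emph{perfectoid complete intersection} if it has bounded $p^\infty$-torsion and
\[B=A/(f_1,\dots,f_c),\]
where $A$ is $p$-torsion free with perfectoid $p$-adic completion and $f=(f_1,\dots,f_c)$ is Koszul-regular. The goal of this section is the following theorem.

\begin{thm}\label{2.1}
A perfectoid complete intersection of depth at least $d$ is $d$-pure.
\end{thm}

The proof follows the plan of \cite[\S1.3]{cs}. We first state the results of that article which we need.

\begin{thm}[\v{C}esnavi\v{c}ius--Scholze]\label{2.2}
\leavevmode
\begin{enumerate}[(1)]
\item If $B\to B_1$ is an isomorphism on derived $I$-adic completions, then $R\Gamma_I(B,G)\cong R\Gamma_I(B_1,G)$. This holds for every finitely generated ideal $I$ and every commutative finite locally free $G$.
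\item Flat cohomology with coefficients in a commutative finite locally free group scheme satisfies fpqc descent.
\item Let $G$ be a $p$-group over a perfectoid ring $D=W(D^\flat)/(\xi)$, and let $\varphi$ be the Frobenius of $W(D^\flat)$. There is a $W(D^\flat)$-module $\M$, with a resolution $0\to F_1\to F_0\to\M\to0$ by finite projective modules and a $\varphi^{-1}$-semilinear endomorphism $\mathsf V$, such that $R\Gamma_I(D,G)$ is the fiber of $\mathsf V-1$ on $R\Gamma_I(\M)$. Here supports are taken in $V(I)\subset\Spec D\subset\Spec W(D^\flat)$.
\item A $p$-torsion free perfectoid ring $A$ has a faithfully flat ind-syntomic algebra $A'$ whose $p$-adic completion is perfectoid and contains compatible $p$-power roots of every element of $A$.
\end{enumerate}
\end{thm}
\begin{proof}
These are Theorem 1.2.1, Theorem 1.2.2, formula (1.1.6) (proved in \S6.1), and the form of Andr\'e's lemma in Theorem 2.3.4 of \cite{cs}.
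\end{proof}

We say that a ring map is \emph{of type \textup{(a)}} if it is faithfully flat and ind-syntomic, and \emph{of type \textup{(b)}} if it is an isomorphism on derived $I$-adic completions.

\begin{lem}\label{2.3}
Let $B\to B_1$ be of type \textup{(a)} or \textup{(b)}, with $B_1$ $d$-pure. Then $B$ is $d$-pure, and $H^d_I(B,G)\to H^d_I(B_1,G)$ is injective for every $p$-group $G$ over $B$.
\end{lem}
\begin{proof}
Let $B'$ be ind-syntomic over $B$. As $B'$ is flat, $B'\to B'\otimes_BB_1$ has the same type as $B\to B_1$. For type (b) we apply Theorem \ref{2.2} (1). For type (a), every term of the \v{C}ech nerve of this map is ind-syntomic over $B_1$. So the descent spectral sequence given by Theorem \ref{2.2} (2) has $E_1^{a,j}=0$ for $j<d$. Both assertions follow.
\end{proof}

\begin{lem}\label{2.4}
In Theorem \ref{2.2} \textup{(3)}, assume that $D$ has depth at least $d$. Then $H^j_I(W(D^\flat))=0$ for $j\leq d$, and $H^j_I(D,G)=0$ for $j<d$. Moreover
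\[H^d_I(D,G)=H^d_I(\M)^{\mathsf V=1},\]
and $H^d_I(\M)$ is a submodule of a finite direct sum of copies of $H^{d+1}_I(W(D^\flat))$.
\end{lem}
\begin{proof}
The element $\xi$ is a nonzerodivisor of $W(D^\flat)$. By the depth assumption it acts injectively on $H^j_I(W(D^\flat))$ for $j\leq d$. It also acts locally nilpotently, so these modules vanish. The resolution of $\M$ now gives $H^j_I(\M)=0$ for $j<d$, and $H^d_I(\M)\subset H^{d+1}_I(F_1)$. The rest follows from Theorem \ref{2.2} (3).
\end{proof}

\begin{lem}\label{2.5}
Let $E$ be a perfect $\F_p$-algebra, and let $\xi=(\xi_0,\xi_1,\dots)\in W(E)$ with $\xi_1$ a unit. Let $\wh E$ be the $\xi_0$-adic completion of $E$. Then the cone of $\xi$ on $W(E)$ is $W(\wh E)/(\xi)$, which is a perfectoid ring with tilt $\wh E$.
\end{lem}
\begin{proof}
As $E$ is reduced, it has bounded $\xi_0^\infty$-torsion. So the perfect ring $\wh E$ is also its derived completion. The cones of $\xi$ on $W(E)$ and on $W(\wh E)$ are derived $p$-complete and agree modulo $p$, hence agree. Finally $(W(\wh E),(\xi))$ is a perfect prism, and \cite[Lem. 2.34, Thm. 3.10]{bs2} apply.
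\end{proof}

\begin{lem}\label{2.6}
Let $A$ be perfectoid, and let $f_1,\dots,f_c$ be a Koszul-regular sequence of elements with compatible $p$-power roots. If $B=A/(f)$ has depth at least $d+1$, then $H^d_I(B,G)=0$ for every $p$-group $G$ over $B$.
\end{lem}
\begin{proof}
Fix $q=p^n$, put $g_l=f_l^{1/q}$ and $B_n=A/(g_1,\dots,g_c)$, and map $\Z[T_1,\dots,T_c]$ to $A$ by $T_l\mapsto g_l$. The ring $\Z[T]/(T_1^q,\dots,T_c^q)$ has a finite filtration by monomial ideals with successive quotients $\Z$. So the Koszul complex of $f$ is a finite iterated extension of copies of the Koszul complex of $g$.

If a bounded below complex $N$ is a finite iterated extension of copies of a bounded below complex $N_0$, the lowest nonzero cohomology of $N_0$ injects into that of $N$. Applied to the Koszul complexes, this shows that $g$ is Koszul-regular. Thus $B$ has a finite filtration by ideals with successive quotients $B_n$. Applied to local cohomology, it then shows that $B_n$ has depth at least $d+1$.

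The map $B\to B_n$ is therefore a composite of surjections $B'\to B'/J$ with $J^2=0$ and $J\cong B_n$. Take the B\'egueri resolution $0\to G\to G_0\to G_1\to0$ by smooth affine groups, see \cite[\S1.4]{cs}. The flat cohomology of $G_0$ and $G_1$ is \'etale cohomology. Hence the fiber of $R\Gamma_I(B',G)\to R\Gamma_I(B'/J,G)$ is $R\Gamma_I$ of the complex
\[\mr{Lie}(G_0)\otimes J\to\mr{Lie}(G_1)\otimes J\]
placed in degrees $0$ and $1$. This fiber has no cohomology in degrees $\leq d$. So $H^d_I(B,G)$ injects into $H^d_I(B_n,G)$ for all $n$, and hence into $H^d_I(B_\infty,G)$, where $B_\infty=\varinjlim B_n$. The ring $B_\infty$ has depth at least $d+1$.

By Theorem \ref{2.2} (1) and Lemma \ref{2.4}, it remains to show that the derived $p$-adic completion of $B_\infty$ is perfectoid. Write $A=W(A^\flat)/(\xi)$. Let $t_l\in A^\flat$ be given by the roots of $f_l$, and let $E$ be the perfect ring $A^\flat/(t_1^{1/p^\infty},\dots,t_c^{1/p^\infty})$. By the Koszul-regularity just proved, $B_\infty=A\otimes^{\mathbb L}_{\Z[T^{1/p^\infty}]}\Z$, where now $T_l\mapsto f_l$. The map
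\[W(A^\flat)\otimes^{\mathbb L}_{\Z[T^{1/p^\infty}]}\Z\to W(E),\qquad T_l\mapsto[t_l],\]
is an isomorphism modulo $p$, since perfect rings are Tor-independent \cite[Lem. 3.16]{bs1}. So the derived completion of $B_\infty$ is the cone of $\xi$ on $W(E)$, and Lemma \ref{2.5} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2.1}]
We use induction on $d$, for all $B$ and $I$ at once. The case $d=0$ is trivial. Assume the theorem for $d$, and let $B=A/(f)$ have depth at least $d+1$. We must show that $H^d_I(B',G)=0$ for $B'$ ind-syntomic over $B$. By the induction hypothesis and Lemma \ref{2.3}, this group injects along any map of type (a) or (b) from $B'$ to a finite product of perfectoid complete intersections of depth at least $d$.

We first reduce to $B'=B$. By a limit argument we may assume that $B'$ is syntomic. Then $\Spec B'$ has a finite open cover by spectra of $B$-flat rings $B[x_1,\dots,x_n]/(h)$ with $h$ a Koszul-regular sequence \cite[Tags 00SY, 07D2]{sp}. Lift $h$ to $A[x]$. The ring
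\[A[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]/(f,h)\]
is of type (a) over $B[x]/(h)$. It is flat over $B$, so it is a perfectoid complete intersection of depth at least $d+1$. It suffices to treat these rings, and so we may assume $B'=B$.

Since $B$ has bounded $p^\infty$-torsion, its derived $p$-adic completion is discrete. This completion is the Koszul complex of $f$ on $\wh A$. So $f$ is Koszul-regular on $\wh A$, and $B\to\wh A/(f)$ is of type (b). The ring $\wh A/(f)$ has the same $p^\infty$-torsion and the same depth as $B$. Thus we may replace $A$ by $\wh A$. Next we replace $A$ by the algebra $A'$ of Theorem \ref{2.2} (4), which changes $B$ by a map of type (a), and we complete once more. Now $A$ is perfectoid and the $f_l$ have compatible $p$-power roots, so Lemma \ref{2.6} finishes the proof.
\end{proof}

\section{Purity for commutative groups}\label{sec3}
\begin{thm}\label{3.1}
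Let $G$ be a commutative log finite flat group over $X$, and let $Z\subset X$ be closed of codimension at least $d\geq1$. If $X$ is a log complete intersection at the points of $Z$, then $H^i_{Z,\kfl}(X,G)=0$ for $i<d$. If $X$ is log regular at these points, this also holds for $i=d$.
\end{thm}

By Corollary \ref{1.2} and Lemma \ref{1.3}, we may assume that $X=\Spec R$ with $R$ complete local of dimension $d$, that the residue field $k$ is separably closed, and that $Z$ is the closed point $x$. Write $R=S/(f_1,\dots,f_c)$, with $S$ log regular and complete and $f$ a regular sequence. If $X$ is log regular, take $S=R$. Fix a neat chart $P$ of $\Spec S$, and let $p$ be the characteristic of $k$. Since $G$ is the product of its primary components, there are two cases to consider.

\subsection{The case of groups of $p$-power order}
Here $p>0$. Let $C$ be a Cohen ring of $k$. By Kato's structure theorem \cite[Thm. 3.2]{kat1}, we have $S=C[[Q]]/(\theta)$, compatibly with the chart, where $Q=P\oplus\N^s$ and $\theta$ has constant term $p$. In equal characteristic $\theta=p$. From now on we include $\theta$ in the sequence $f$, so that $R=C[[Q]]/(f)$.

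\begin{prop}\label{3.2}
The ring $R_\infty$ is $d$-pure with respect to $I=\fm R_\infty$. If $X$ is log regular, then also $H^d_{\fm}(R_\infty,G)=0$ for every $p$-group $G$ over $R_\infty$.
\end{prop}
\begin{proof}
Let $C'$ be obtained from $C$ by adjoining compatible $p$-power roots of lifts of a $p$-basis of $k$. Its completion is $W=W(k')$, where $k'$ is the perfect closure of $k$. Put
\[R'=W[[Q]]/(f),\qquad\wt S=\varinjlim_nW[[Q^{1/n}]],\qquad A=\wt S\otimes_WW[p^{1/p^\infty}].\]
Consider the maps
\begin{equation}\label{eq3.1}
R_\infty\to R_\infty\otimes_CC'\to R_\infty\otimes_RR'\to\wt S/(f)\to A/(f).
\end{equation}
The first, third and fourth are of type (a), as they adjoin roots of elements. For the third these elements are the generators of $\N^s$. The second is of type (b), because $R\otimes_CC'\to R'$ is a map of flat $R$-algebras which is an isomorphism modulo $\fm$.

The ring $\wt S$ is $p$-torsion free, and $E=\wt S/p=\varinjlim k'[[Q^{1/n}]]$ is perfect. So $A$ is $p$-torsion free, and Frobenius induces an isomorphism $A/p^{1/p}\to A/p$. Hence the completion of $A$ is perfectoid \cite[Lem. 3.10]{bms}.

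Extend $f$ to a system of parameters $(f,a_1,\dots,a_d)$ of $W[[Q]]$. Each $W[[Q^{1/n}]]$ is finite over $W[[Q]]$, and is Cohen--Macaulay by Hochster's theorem \cite[Thm. 6.3.5]{bh}. So $(f,a)$ is a regular sequence on these rings, on $\wt S$, and on $A$. Thus $\wt S/(f)$ and $A/(f)$ have depth at least $d$. Also $W[[Q^{1/n}]]/(f)$ is a maximal Cohen--Macaulay $R'$-module, so its associated primes are minimal primes of $R'$. Its $p^\infty$-torsion is therefore killed by any power of $p$ which vanishes in the local rings of $R'$ at the minimal primes containing $p$. This bound does not depend on $n$. Hence $A/(f)$ is a perfectoid complete intersection. By Theorem \ref{2.1} and Lemma \ref{2.3}, every ring in \eqref{eq3.1} is $d$-pure.

Now let $X$ be log regular, so that $f=(\theta)$ and $Q$ has rank $d$. The argument which follows is modelled on the regular case in \cite{cs}. By Lemma \ref{2.3}, it suffices to show that $H^d_{\fm}(\wt S/(\theta),G)=0$. The $p$-adic completion of $\wt S$ is $W(E)$, and $\chi^u$ maps to its Teichm\"uller lift $[\chi^u]$. The image of $\theta$ in $W(k')$ is $p$, so $\theta_1$ is a unit of the local ring $E$. By Lemma \ref{2.5}, the derived completion of $\wt S/(\theta)$ is the perfectoid ring $D=W(\wh E)/(\theta)$. By excision we must show $H^d_{\fm}(D,G)=0$.

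In $\Spec W(\wh E)$ the support is defined by $p$ and the $[\chi^u]$ with $u\in Q\setminus0$. Let $\fn\subset E$ be generated by these $\chi^u$. By Lemma \ref{2.4} we have $H^d_{\fm}(W(\wh E))=0$, and so
\begin{equation}\label{eq3.2}
H^{d+1}_{\fm}(W(\wh E))[p]=H^d_{\fn}(\wh E)=H^d_{\fn}(E)=\bigoplus_{u}k'\chi^{-u},
\end{equation}
where $u$ runs over the interior points of $Q_\Q$. The last equality is the usual description of the local cohomology of the normal monoid rings $k'[Q^{1/n}]$, see \cite[\S6.3]{bh}. These $u$ are nonzero, as $d\geq1$. No nonzero element of \eqref{eq3.2} is killed by all $\chi^v$ with $v\in Q_\Q\setminus0$: if $\chi^{-u}$ occurs in it, multiply by $\chi^{u/2}$.

Suppose that $H^d_{\fm}(D,G)\neq0$. By Lemma \ref{2.4} there is a nonzero $z\in H^d_{\fm}(\M)$ with $\mathsf Vz=z$ and $pz=0$. For $v\in Q_\Q\setminus0$ we have $[\chi^v]^{p^m}z=0$ for some $m$, and hence
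\[0=\mathsf V^m\big([\chi^v]^{p^m}z\big)=[\chi^v]\,\mathsf V^mz=[\chi^v]\,z.\]
But by Lemma \ref{2.4}, $z$ lies in a finite direct sum of copies of \eqref{eq3.2}. This is a contradiction.
\end{proof}

Since $R_\infty^{(a)}$ is ind-syntomic over $R_\infty$, the spectral sequence of Corollary \ref{1.2} has $E_1^{a,j}=0$ for $j<d$. In the log regular case also $E_1^{0,d}=0$. This proves Theorem \ref{3.1} for groups of $p$-power order.

\subsection{The case of groups of invertible order}
Here $G$ is killed by an integer $N$ which is invertible in $k$.

\begin{lem}\label{3.3}
Let $Y$ be any strictly henselian noetherian fs log scheme, with residue field $k$ and neat chart $P$. Put $\pi=\varprojlim_nH_n(k)$. Commutative log finite flat groups $G$ over $Y$ killed by $N$ correspond to finite continuous $(\Z/N\Z)[\pi]$-modules $\Phi$. They are locally constant for the Kummer \'etale topology, and
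\[R\Gamma_{\kfl}(Y,G)=R\Gamma(\pi,\Phi)=R\Gamma_{\ket}(Y,G).\]
\end{lem}
\begin{proof}
On some $Y_n$ the group $G$ is finite \'etale, hence constant with some value $\Phi$. The scheme $Y_n^{(a)}$ is a disjoint union of strictly henselian schemes indexed by $H_n(k)^a$. So a descent datum is an action of $H_n(k)$ on $\Phi$, and $\Phi$ has no higher flat cohomology on $Y_n^{(a)}$. Lemma \ref{1.1} gives the first equality. The group $H_n(k)$ is the Galois group of the Kummer \'etale cover $Y_{n'}$, where $n'$ is the part of $n$ invertible in $k$. The remaining assertions follow, see \cite[\S4]{ill}.
\end{proof}

Let $Y=\Spec S$, of dimension $e=d+c$, where $c$ is the number of equations of $X$ in $Y$. By Lemma \ref{3.3}, $G$ extends to $Y$. Let $K$ be the complex $R\nu_*G$ on $Y$. The lemma, applied at all strict localizations, shows that $K|_X$ is the complex $R\nu_*G$ on $X$, and that $K$ is also the direct image from the Kummer \'etale site. By the purity theorem of Fujiwara and Kato \cite[Thm. 7.4]{ill}, we get
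\[K\cong Rj_*L,\]
where $j\colon V\to Y$ is the interior and $L=G|_V$ is a local system.

We now use Gabber's duality theorem \cite[Exp. XVII]{ilo}. It gives a duality $\mathbb D$ on $D^b_c(Y,\Z/N\Z)$ such that $H^i_x(Y,\mc F)$ is dual to $H^{-i}((\mathbb D\mc F)_x)$, and $\mathbb DK=j_!L^\vee(e)[2e]$. Hence $H^i_x(Y,K)=0$ for $i<2e$. If $X$ is log regular, then $X=Y$ and $d<2e$, so we are done.

In general let $w\colon Y\setminus X\to Y$ be the inclusion. The group $H^i_x(Y,w_!w^*K)$ is dual to $H^{2e-i}(Y\setminus X,j_!L^\vee(e))$. By Gabber's affine Lefschetz theorem \cite[Exp. XV]{ilo}, an affine open of $Y$ has cohomological dimension at most $e$ for $\Z/N\Z$-modules. As $Y\setminus X$ is a union of $c$ affine opens, our group vanishes for $2e-i\geq e+c$, that is, for $i\leq d$. The exact sequence
\[H^i_x(Y,K)\to H^i_x(X,K|_X)\to H^{i+1}_x(Y,w_!w^*K)\]
gives $H^i_{x,\kfl}(X,G)=0$ for $i<d$. This completes the proof of Theorem \ref{3.1}.\qed

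\section{Purity for torsors}\label{sec4}
\begin{thm}\label{4.1}
Let $X$ be log regular, $G$ a log finite flat group over $X$, not necessarily commutative, and $Z\subset X$ closed of codimension at least two. Then restriction is an equivalence from Kummer log flat $G$-torsors on $X$ to those on $X\setminus Z$.
\end{thm}

We use the classical case: on a regular scheme, torsors under a finite flat group scheme extend uniquely across closed subsets of codimension at least two \cite[Lem. 2]{mb}, \cite{mar}.

Let $X=\Spec R$ be strictly henselian and log regular, with neat chart $P$, closed point $x$, residue field $k$, punctured spectrum $U$ and interior $V$. Let $\sigma$ be the cone dual to $P$, and let $v_1,\dots,v_m$ be the primitive generators of its rays. They embed $P^{\gp}$ in $\Z^m$, with $P=P^{\gp}\cap\N^m$ and cokernel $\Cl(\sigma)$. Put
\[P^+=(P^{\gp}\otimes\Q)\cap\N^m,\qquad X^+=X_{P^+}.\]
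Then $X^+$ is again strictly henselian and log regular, and the group $\Cl$ attached to it is $\Cl(\sigma)$ modulo torsion.

\begin{prop}\label{4.2}
Assume that $\Cl(\sigma)$ is torsion free.
\begin{enumerate}[(1)]
\item If $\dim R\geq2$ and $G$ is a finite flat group scheme over $R$, every classical $G$-torsor on $U$ extends to $X$.
\item We have $\Pic(V)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Following Cox \cite{cox}, let $S=R\otimes_{\Z[P]}\Z[\N^m]$, with coordinates $t_1,\dots,t_m$, and let $\pi\colon Y=\Spec S\to X$. The ring $S$ is graded by $\Cl(\sigma)$, with $S_0=R$. Equivalently, the torus $\T$ with character group $\Cl(\sigma)$ acts on $Y$ over $X$. The map $\pi$ is log smooth. So $Y$ is regular, and the $t_i$ which vanish at a point are part of a regular system of parameters there.

The ideal $\fn=(\fm,t_1,\dots,t_m)$ has residue field $k$, and every homogeneous element outside $\fn$ is a unit. By the graded Nakayama lemma, a finite projective graded $S$-module $N$ is free on any homogeneous lift of a homogeneous basis of $N/\fn N$.

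We claim that $\pi$ is flat wherever the $t_l$ with $l\neq i$ are invertible. The monoid $P_i=\{u\in P^{\gp}\mid v_i(u)\geq0\}$ is a localization of $P$. As $v_i$ is primitive, every coset of $P^{\gp}$ in $\Z^m$ contains a vector with $i$-th coordinate zero. The monomials of such representatives form a basis of $\Z[t_i,t_l^{\pm1}\ (l\neq i)]$ over $\Z[P_i]$, which proves the claim. So at a point of $\pi^{-1}(x)$, either two of the $t_i$ vanish or $\pi$ is flat. Under the hypothesis of (1), $\pi^{-1}(x)$ therefore has codimension at least two.

Let $T$ be a $G$-torsor on $U$. By classical purity on $Y$ and on the $\T^a\times Y$, its pullback extends to a $\T$-equivariant $G$-torsor $\Spec N$ on $Y$. The torus $\T_k$ acts on the fiber $\Spec N/\fn N$ through the automorphism group scheme of this $G_k$-torsor. That group scheme is finite, so the action is trivial. Hence $N/\fn N$ lies in degree zero, $N_0$ is a finite free $R$-algebra, and $N=N_0\otimes_RS$.

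The coaction of $G$ on $N$ is graded, so it restricts to $N_0$. The isomorphism $N\otimes_SN\cong N\otimes_R\mc O(G)$ gives in degree zero an isomorphism $N_0\otimes_RN_0\cong N_0\otimes_R\mc O(G)$. So $\Spec N_0$ is a $G$-torsor on $X$. Taking degree zero parts over the affine opens of $U$ shows that it extends $T$. This proves (1).

For (2), extend a line bundle $L$ on $V$ to a coherent sheaf on $X$, pull it back to $Y$, and take the double dual. The result is a graded invertible $S$-module, so it is free on a homogeneous generator. Now $\pi^{-1}(V)=\Spec S[1/t_1\cdots t_m]$ has a homogeneous unit in each degree. So $\pi^*L$ has a generator of degree zero, and $L$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
On a noetherian log scheme $Y$ with a chart, the groupoid of Kummer log flat $G$-torsors is the filtered colimit, over sufficiently divisible $n$, of the groupoids of classical torsors on $Y_n$ with a descent datum on $Y_n^{(\bullet)}$.

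Suppose first that $X$ is strictly henselian and $Z=\{x\}$. Each $X_n^{(a)}$ is finite and flat over the Cohen--Macaulay scheme $X_n$, which has dimension at least two. So sections of an affine $X_n^{(a)}$-scheme extend uniquely from $U_n^{(a)}$. Applied to schemes of isomorphisms, this shows that restriction is fully faithful and that descent data extend. A torsor on $U$ becomes classical on some $U_n$. By Proposition \ref{4.2} (1) it extends after pullback to $(X_n)^+$, and hence after pullback to some $X_{n'}$. This proves the local case.

In general, the description above shows that torsors and their isomorphisms spread out from the opens of a strict localization to \'etale neighbourhoods. Two isomorphisms which agree outside $Z$ agree everywhere, by the local case at a generic point of the locus where they differ. So local extensions of an isomorphism glue, and there is a largest open to which it extends. The local case at a generic point of the complement shows that this open is $X$. Thus restriction is fully faithful, also on all \'etale $X$-schemes. Local extensions of a torsor therefore glue, and the same argument shows that a torsor extends to $X$.
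\end{proof}

\begin{rmk}
It follows that a $G$-torsor on the interior extends to $X$ if and only if it extends over the discrete valuation rings at the generic points of the boundary.
\end{rmk}

\section{The logarithmic multiplicative group}\label{sec5}
\begin{thm}\label{5.1}
Let $X$ be log regular, with interior $j\colon V\to X$.
\begin{enumerate}[(1)]
\item If $Z\subset X$ is closed of codimension at least $d\geq2$, then $H^i_{Z,\kfl}(X,\Gml)=0$ for $i\leq\max(d,3)$.
\item The map $H^2_{\kfl}(X,\Gml)\to H^2_{\et}(V,\Gm)$ is injective, and its image consists of the tame classes.
\end{enumerate}
\end{thm}

We use Kato's exact sequence $0\to\mu_n\to\Gml\xrightarrow{n}\Gml\to0$ on the Kummer log flat site \cite[Prop. 4.2]{kat2}. The local input is due to Kato and Zhao.

\begin{lem}\label{5.2}
Let $X$ be strictly henselian with neat chart $P$. Then $H^r_{\kfl}(X,\Gml)$ is zero for $r=1$ and torsion for $r\geq2$. Moreover
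\[H^2_{\kfl}(X,\Gml)\cong\varinjlim_{n\ \mr{invertible}}\Z/n\Z(-1)\otimes\bigwedge^2P^{\gp}.\]
\end{lem}
\begin{proof}
The case $r=1$ is \cite[Cor. 5.2]{kat2}. For $r\geq2$ the group equals $H^r_{\kfl}(X,\Gm)$ by \cite[\S2]{zha1}. The latter is torsion by Lemma \ref{1.1} and \cite[Cor. 1.8]{zha2}. For $r=2$ it is computed in \cite[Lem. 2.3, Thm. 2.6]{zha2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5.1}]
Put $K=R\nu_*\Gml$. For (1), Corollary \ref{1.2} and Lemma \ref{1.3} allow us to assume that $X$ is strictly henselian of dimension $d$ and that $Z=\{x\}$.

We first show that every $H^i_x(X,K)$ is torsion. The map $K\to Rj_*\Gm$ is an isomorphism on $\mc H^0$. The higher cohomology sheaves of $K$ are torsion by Lemma \ref{5.2}. The sheaves $R^rj_*\Gm$ for $r\geq2$ are torsion because $V$ is regular \cite[Prop. 1.4]{gro}. So is $R^1j_*\Gm$, by Proposition \ref{4.2} (2) and the norm along $X^+\to X$, which is finite flat over $V$. (In fact this sheaf vanishes, see \cite[Thm. 12.6.38]{gr}.) Hence
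\[H^i_x(X,K)\otimes\Q=H^i_x(X,Rj_*\Gm)\otimes\Q.\]
The right side is zero if $x\notin V$. If $x\in V$, then $X$ is regular. In that case $H^i_x(X,\Gm)$ is zero for $i\leq2$, and for $i\geq3$ it is the torsion group $H^{i-1}(X\setminus\{x\},\Gm)$.

By the Kummer sequence, $H^i_x(X,K)[N]$ is a quotient of $H^i_{x,\kfl}(X,\mu_N)$. So Theorem \ref{3.1} gives the vanishing for $i\leq d$. It remains to prove that $H^3_{x,\kfl}(X,\mu_N)=0$ when $d=2$.

In this case $P$ has rank at most two, so the free monoids are cofinal among the fs monoids $Q$ between $P$ and $P_\Q$. By Lemma \ref{1.1}, it suffices to show that the quotient stack $[X_Q/H_Q]$ has $H^3_{x,\fl}(\mu_N)=0$ for such $Q$. Let $\T\supset H_Q$ be the torus with character group $Q^{\gp}$, and put $Y=(X_Q\times\T)/H_Q$. Then $[X_Q/H_Q]=[Y/\T]$. The scheme $Y$ is regular, because it has the regular finite flat cover $X_Q\times\T$. The preimage of $x$ in $Y\times\T^a$ has codimension two. By purity for the Brauer group \cite[Thm. 1.1]{ces}, the cohomology of $\Gm$ with these supports vanishes in degrees $\leq3$. Hence so does that of $\mu_N$, and descent along $Y\to[Y/\T]$ proves (1).

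For (2), let $Z=X\setminus V$. If $z\in Z$ has codimension one, then $X_{(\bar z)}$ is the spectrum of a discrete valuation ring, with $P=\N$. By Lemma \ref{5.2}, the cohomology of $K$ on it in degrees $0,1,2$ is $L_z^\times,0,0$. So $H^i_{\bar z}(X_{(\bar z)},K)=0$ for $i\leq2$, and $\Br(L_z)$ injects into $H^3_{\bar z}(X_{(\bar z)},K)$. Together with (1) and Lemma \ref{1.3}, this gives an exact sequence
\[0\to H^2_{\kfl}(X,\Gml)\to H^2_{\et}(V,\Gm)\xrightarrow{\partial}\Gamma(X,\mc H^3_Z(K)).\]
A class $\alpha$ is tame exactly when $\partial\alpha$ vanishes at all points of codimension one. By (1) and the last assertion of Lemma \ref{1.3}, every generic point of the support of $\partial\alpha$ has codimension one. So $\alpha$ is tame if and only if $\partial\alpha=0$.
\end{proof}

We also obtain the logarithmic form of Gabber's conjecture on local Picard groups, whose classical form is \cite[Thm. 1.1.3 (a)]{cs}.

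\begin{cor}\label{5.3}
Let $U$ be the punctured spectrum of a strictly henselian log complete intersection $X$ of dimension at least three. Then $H^1_{\et}(U,M_X^{\gp})$ is torsion free.
\end{cor}
\begin{proof}
This group injects into $H^1_{\kfl}(U,\Gml)$, and by Lemma \ref{5.2} further into $H^2_{x,\kfl}(X,\Gml)$. The $N$-torsion of the latter is a quotient of $H^2_{x,\kfl}(X,\mu_N)$, which is zero by Theorem \ref{3.1}.
\end{proof}

\section{Invariance under log blow-ups}\label{sec6}
\begin{thm}\label{6.1}
Let $f\colon X'\to X$ be a log blow-up.
\begin{enumerate}[(1)]
\item If $X$ is log regular or log smooth over a standard log point, then $R\Gamma_{\kfl}(X,G)\cong R\Gamma_{\kfl}(X',G)$ for every commutative log finite flat group $G$ over $X$.
\item If $X$ is log regular, then $R\Gamma_{\kfl}(X,\Gml)\cong R\Gamma_{\kfl}(X',\Gml)$.
\item If $X$ is log regular and $G$ is any log finite flat group over $X$, then $f^*$ is an equivalence on Kummer log flat $G$-torsors.
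\end{enumerate}
\end{thm}

The assertions are \'etale local on $X$. So we may assume that $X$ has a chart $P$, and that $f$ is the blow-up of an ideal generated by $u_1,\dots,u_r\in P$ with $r\geq1$. Then $X'$ is covered by the log schemes
\[X'_l=X\times_{\Spec\Z[P]}\Spec\Z[P_l],\]
where $P_l$ is the saturation of the monoid generated by $P$ and the $u_k-u_l$ for $1\leq k\leq r$.

\begin{lem}\label{6.2}
For every $N\geq1$ there is a cartesian diagram of fs log schemes
\[\begin{CD}
X' @>>> Y' @>>> X'\\
@VfVV @VgVV @VfVV\\
X @>s>> Y @>q>> X
\end{CD}\]
with $q$ log smooth and $q\circ s=\mr{id}$, and a closed subset $Z\subset Y$, with the following properties. The map $g$ is an isomorphism over $Y\setminus Z$, and both $Z\subset Y$ and $g^{-1}(Z)\subset Y'$ have codimension at least $N$.
\end{lem}
\begin{proof}
Let $e_1,\dots,e_N$ be the standard basis of $\Z^N$. Let $\wt P\subset P^{\gp}\oplus\Z^N$ be the saturation of the monoid generated by $P$ and all $u_k+e_i$. Put $Y=X\times_{\Spec\Z[P]}\Spec\Z[\wt P]$. It is log smooth over $X$, since $\wt P^{\gp}/P^{\gp}=\Z^N$. The projection onto $P^{\gp}$ maps $\wt P$ into $P$, and this defines $s$. Let $g\colon Y'\to Y$ be the base change of $f$, and let $Z$ be the common zero locus of the monomials $\chi^{u_k+e_i}$.

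Where $\chi^{u_l+e_i}$ is invertible, the identity $u_k-u_l=(u_k+e_i)-(u_l+e_i)$ shows that $u_l$ generates the ideal. So $g$ is an isomorphism outside $Z$.

The same identity shows that $P_l$ and $\wt P$ generate the saturated monoid $P_l\oplus\bigoplus_i\N(u_l+e_i)$. So the part of $Y'$ over $X'_l$ is $X'_l\times\mathbb A^N$, and $g^{-1}(Z)$ is its zero section. This has codimension at least $N$. Finally let $z\in Z$. As log blow-ups are surjective, we can choose a generic point $z'$ of the fiber over $z$. Then $\dim\mc O_{Y,z}\geq\dim\mc O_{Y',z'}\geq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{6.1}]
Fix a degree $i\geq0$, and apply Lemma \ref{6.2} with $N\geq i+2$. The log schemes $Y$ and $Y'$ are log smooth over $X$. If $X$ is log regular, so are they. If $X$ is log smooth over a standard log point, so are they. In that case they are, \'etale locally, the zero locus of a monomial in a log regular toric scheme, and hence log complete intersections. In both cases Theorem \ref{3.1} gives
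\[H^i_{\kfl}(Y,G)\cong H^i_{\kfl}(Y\setminus Z,G)=H^i_{\kfl}(Y'\setminus g^{-1}(Z),G)\cong H^i_{\kfl}(Y',G).\]
Thus $g^*$ is an isomorphism in degree $i$. By the diagram, $f^*$ is a retract of $g^*$, so it is an isomorphism too. This proves (1). The same argument proves (2) from Theorem \ref{5.1} (1). It proves (3) from Theorem \ref{4.1}, because a retract of an equivalence of groupoids is an equivalence.
\end{proof}

\section{Examples}\label{sec7}
\subsection{Toric singularities}
Let $X=\Spec R$ be strictly henselian and log regular, of dimension $d\geq2$. We keep the notation $P,\sigma,v_i,U$ of Section \ref{sec4}. Proposition \ref{4.2} shows that every classical torsor on $U$ under a finite flat $R$-group scheme extends after pullback to the single finite cover $X^+$. We now turn to the Brauer group.

For a face $\tau$ of $\sigma$, let $\tau(1)$ be its set of rays, so that $\Cl(\tau)=\mr{Coker}(P^{\gp}\to\Z^{\tau(1)})$. Put
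\[\Delta=\begin{cases}\mr{Coker}\big(\Cl(\sigma)\to\varprojlim_{\tau\subsetneq\sigma}\Cl(\tau)\big),&\text{if $\dim\sigma=d$;}\\0,&\text{if $\dim\sigma<d$.}\end{cases}\]

\begin{thm}\label{7.1}
There is an exact sequence
\[0\to\Delta\to H^2_{\et}(U,\Gm)\to\varinjlim_{n\ \mr{invertible}}\Z/n\Z(-1)\otimes\bigwedge^2P^{\gp}.\]
In particular, if the residue characteristic is $p>0$, then $H^2_{\et}(U,\Gm)[p^\infty]$ is the finite group $\Delta[p^\infty]$.
\end{thm}
\begin{proof}
We have $R^1\nu_*\Gml=0$ by Lemma \ref{5.2}. With Theorem \ref{5.1} (1), this gives
\[H^1_{\et}(U,M_X^{\gp})=H^1_{\kfl}(X,\Gml)=0,\qquad H^2_{\et}(U,M_X^{\gp})\subset H^2_{\kfl}(X,\Gml).\]
By Lemma \ref{5.2} and the sequence $0\to\Gm\to M_X^{\gp}\to\ol M^{\gp}\to0$, it remains to show that $H^1_{\et}(U,\ol M^{\gp})\cong\Delta$.

Let $X(\tau)$ be the stratum on which $\chi^u$ is invertible exactly for $u\in P\cap\tau^\perp$. Its closure is normal and integral of codimension $\dim\tau$, and it is the union of the strata of the faces containing $\tau$ \cite[Cor. 7.3]{kat1}. Let $D_1,\dots,D_m$ be the closures attached to the rays. The $v_i$ give an exact sequence
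\[0\to\ol M^{\gp}\to\bigoplus_i\Z_{D_i}\to\mc C\to0,\]
where $\mc C$ is constant with value $\Cl(\tau)$ on $X(\tau)$. Each $D_i\cap U$ is nonempty, connected and normal, so $H^0(D_i\cap U,\Z)=\Z$ and $H^1_{\et}(D_i\cap U,\Z)=0$. Also $H^0(U,\mc C)=\varprojlim\Cl(\tau)$, the limit being over the faces whose stratum meets $U$. These are the proper faces if $\dim\sigma=d$, and all faces otherwise. So $H^1_{\et}(U,\ol M^{\gp})$, which is the cokernel of $\Z^m\to H^0(U,\mc C)$, equals $\Delta$.
\end{proof}

For instance, let $P=\{(a,b,c)\in\N^3\mid a\equiv b\equiv c\bmod p\}$, and let $k$ be algebraically closed of characteristic $p$. The rings
\[k[[x,y,z,w]]/(xyz-w^p)\qquad\text{and}\qquad W(k)[[x,y,w]]/(pxy-w^p)\]
are log regular of dimension three with this monoid. Here $\Delta$ is the cokernel of the map $\Z^3\to(\Z/p\Z)^3$ sending $(a,b,c)$ to $(a-b,b-c,c-a)$. So in both cases $H^2_{\et}(U,\Gm)[p^\infty]\cong\Z/p\Z$.

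\subsection{The range of degrees}
The bounds in Theorem \ref{3.1} are sharp, already for the trivial log structure. Let $R$ be a local complete intersection of dimension $d\geq1$ and characteristic $p$. The groups $H^d_{\fm}(R,\alpha_p)$ and $H^{d+1}_{\fm}(R,\alpha_p)$ are the kernel and the cokernel of Frobenius on $H^d_{\fm}(R)$. The kernel is nonzero for $R=k[[t_0,\dots,t_d]]/(t_0^2)$, and the cokernel is nonzero for $R=k[[t_1,\dots,t_d]]$.

\end{document}
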